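\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Geodesic temperance and the characterization of pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bony's characterization of a Weyl-H\"ormander calculus by iterated commutators, and the smooth functional calculus derived from it, assume that the H\"ormander metric is geodesically temperate. We settle the question whether this assumption is automatic: it is on $\R^2$, and it is not on $\R^{2n}$ for any $n\geq 2$. For symplectic metrics we show that it is also necessary. If it fails, then no family of derivations characterizes the calculus, and the calculus is not closed under smooth functions of self-adjoint elements. Further, we show that the worst possible failure is stretched exponential. From this we deduce that the characterization by \emph{continuous} orbits, known from the Toeplitz algebra of the Fock space, holds for every symplectic H\"ormander metric.

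\medskip
\textbf{AMS subject classification:} Primary: 35S05; Secondary: 47G30, 47L80

\medskip
\textbf{Keywords:} Weyl-H\"ormander calculus, geodesic temperance, Correspondence Theory
\end{abstract}

\section{Introduction}
Several operator algebras over the phase space $\R^{2n}$ can be recognized from the way their elements react to translations. By theorems of Beals \cite{Beals} and Cordes \cite{Cordes}, the operators with symbols in $S^0_{0,0}$ are those whose orbit under the Weyl operators is smooth in norm. Correspondence Theory, which goes back to Werner \cite{Werner}, deals with continuous orbits instead. In \cite{Fulsche} (see also \cite{Xia} for the Hilbert space case) it is shown that three algebras on a Fock space agree: the operators with norm continuous orbit, the Toeplitz algebra, and the algebra generated by the operators which are sufficiently localized with respect to the coherent states. The aim of this work is to carry this comparison of orbits, symbols and localization over to the Weyl-H\"ormander calculus, and to answer a question about that calculus.

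Let us first describe the question; precise definitions follow in Section 2. A H\"ormander metric $g$ on $\R^{2n}$ determines a symbol class $S(1,g)$ and an algebra $\Psi(g)$ of bounded operators on $L^2(\R^n)$. Bony and Chemin \cite{BonyChemin} described $\Psi(g)$ for all $g$ by uniform estimates on cut-off pieces of an operator. A description in the spirit of Beals was obtained by Bony under an additional hypothesis. The metric is called \emph{geodesically temperate} if
\begin{align}\label{eq:gt}
g_X\leq C(1+d(X,Y))^N g_Y, \qquad X,Y\in\R^{2n},
\end{align}
for some $C,N$, where $d$ is the geodesic distance of the associated symplectic metric. We quote his result for symplectic metrics, which is the only case we use. The symbols in $S^+(1,g)$ take the place of the linear forms, which generate the translations.
\begin{thm*}[\cite{Bony97, Bony13}]
Let $g$ be a symplectic, geodesically temperate H\"ormander metric. A bounded operator $A$ belongs to $\Psi(g)$ if and only if $\ad b_1^w\cdots\ad b_k^w A$ is bounded for all $k$ and all $b_1,\dots,b_k\in S^+(1,g)$.
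\end{thm*}
Bony deduced that smooth functions of self-adjoint pseudodifferential operators are again pseudodifferential. He also gave sufficient conditions for geodesic temperance, which cover the Beals-Fefferman metrics \cite{Bony13}. Since then the condition has been assumed in general theorems \cite{BSS, PP1} and checked case by case in applications \cite{CCDR, NSW}. To our knowledge, no H\"ormander metric violating it was known (compare \cite{Bony13}, \cite[Section 2.6]{Lerner}), nor was it known whether these conclusions really depend on it. Our main result is the following (Theorems \ref{thm:one} and \ref{thm:example}).
\begin{thm*}
Every H\"ormander metric on $\R^2$ is geodesically temperate. For each $n\geq 2$ there is a symplectic H\"ormander metric on $\R^{2n}$ which is not.
\end{thm*}
This failure is visible on the operator side. In Section 3 we express membership in $\Psi(g)$ as localization with respect to coherent states adapted to $g$. This localization is measured by an affine distance, while regularity of orbits only detects the geodesic distance. Comparing the two in Section 4, we obtain a converse to Bony's results.
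\begin{thm*}
For a symplectic H\"ormander metric $g$, geodesic temperance is equivalent to each of the following: Bony's characterization holds; $\Psi(g)$ is the set of smooth elements for some family of derivations; $f(a^w)\in\Psi(g)$ for all real $a\in S(1,g)$ and $f\in C_c^\infty(\R)$.
\end{thm*}
Section 5 contains the geometry. Besides the main result, we prove there that \eqref{eq:gt} always holds with $\exp(C(1+d(X,Y))^\beta)$ in place of the polynomial, for some $\beta<1$ depending on $g$. Our examples show that no single $\beta<1$ works for all metrics when $n\geq2$. This bound is the input for Section 6, where we find that the description by continuous orbits needs no geodesic temperance.
\begin{thm*}
For every symplectic H\"ormander metric $g$, the norm closure of $\Psi(g)$ consists exactly of the operators $A$ for which $b\mapsto e^{ib^w}Ae^{-ib^w}$, defined for real $b\in S(1,g)$, is norm continuous at $0$ in the topology of $S^+(1,g)$.
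\end{thm*}

\section{Preliminaries}
Let $W=\R^n\times\R^n$ with its standard symplectic form $\sigma$. A \emph{metric} is a Borel map $X\mapsto g_X$ from $W$ to the positive definite quadratic forms on $W$. Set $g_X^\sigma(T)=\sup_{S\neq0}\sigma(T,S)^2/g_X(S)$. We call $g$ a \emph{H\"ormander metric} if $g\leq g^\sigma$ and there are $C_0,N_0\geq1$ such that, for all $X,Y$ and $T\neq0$,
\begin{align}
g_X(X-Y)\leq C_0^{-1}\ \Longrightarrow\ (g_X(T)/g_Y(T))^{\pm1}&\leq C_0,\label{eq:slow}\\
(g_X(T)/g_Y(T))^{\pm1}&\leq C_0(1+g_X^\sigma(X-Y))^{N_0}.\label{eq:temp}
\end{align}
It is \emph{symplectic} if $g=g^\sigma$. Standard references are \cite[Chapter 18]{Hormander} and \cite[Chapter 2]{Lerner}.

For each $X$ there are linear symplectic coordinates in which
\[
g_X=\sum_j\lambda_j^{-1}(dx_j^2+d\xi_j^2),\qquad g_X^\sigma=\sum_j\lambda_j(dx_j^2+d\xi_j^2),\qquad\lambda_j\geq1.
\]
The geometric mean of these two forms is $g_X^\#=\sum_j(dx_j^2+d\xi_j^2)$. It has determinant one. Since the geometric mean is monotone, every two-sided bound for $g_X/g_Y$ also holds for $g_X^\#/g_Y^\#$. We write $|T|_X=g_X^\#(T)^{1/2}$, and $d(X,Y)$ is the infimum of $\int|\gamma'|_\gamma$ over all piecewise $C^1$ curves $\gamma$ from $X$ to $Y$.

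Condition \eqref{eq:gt} is sometimes formulated with the geodesic distance of $g^\sigma$. That distance is at least $d$ and equals $d$ for symplectic metrics. Hence our main result holds under both conventions.

Besides $d$, we use
\begin{align*}
\delta(X,Y)&=2+\max(|X-Y|_X,|X-Y|_Y),\\
\|T\|_{X,Y}&=\min\{|T_1|_X+|T_2|_Y:\ T_1+T_2=T\}.
\end{align*}
A \emph{chain} with $L$ steps is a sequence $X_0,\dots,X_L$ in $W$. It is a \emph{unit chain} if $|X_{j+1}-X_j|_{X_j}\leq1$ for all $j$. The letters $C,c$ denote positive constants which may change from line to line. Part (1) of the following lemma is known, cf.\ \cite[Section 2.2]{Lerner}.
\begin{lem}\label{lem:basic}
Let $g$ be a H\"ormander metric. There is $N\geq1$ such that for all $X,Y,Z$ and $T\neq0$:
\begin{enumerate}[(1)]
\item $(g_X(T)/g_Y(T))^{\pm1}\leq(2+|X-Y|_X)^N$, and likewise for $g^\#$;
\item $\delta(X,Y)\leq(2+\|X-Y\|_{X,Y})^N$ and $\delta(X,Z)\leq(\delta(X,Y)\delta(Y,Z))^N$;
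\item $d(X,Y)\leq\delta(X,Y)^N$, and $X,Y$ are joined by a unit chain with at most $C(1+d(X,Y))$ steps.
\end{enumerate}
\end{lem}
\begin{proof}
We enlarge $N$ as we go along.

(1) Let $R=2+|X-Y|_X$. In the above coordinates at $X$, write $Y-X=T'+T''$, where $T'$ is the component in the planes with $\lambda_j\geq C_0R^2$. Then $g_X(T')\leq C_0^{-1}$ and $g_X^\sigma(T'')\leq C_0R^4$. Apply \eqref{eq:slow} to $X,X+T'$ and then \eqref{eq:temp} to $X+T',Y$.

(2) Choose $Z'$ with $|X-Z'|_X+|Z'-Y|_Y=\|X-Y\|_{X,Y}$. By (1), the norms at $X,Z',Y$ agree up to a power of $2+\|X-Y\|_{X,Y}$. The first estimate follows from the triangle inequality, and the second is obtained in the same way.

(3) For the first claim, use the straight segment and (1). By (1), an arc which starts at $X$ and has length less than $3^{-N/2}$ cannot leave the ball $|\cdot-X|_X\leq1$. Cutting an almost minimizing curve into such arcs proves the second claim.
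\end{proof}

The Fr\'echet space $S(1,g)$ consists of the smooth functions $a$ with
\[
|\partial_{T_1}\cdots\partial_{T_k}a(X)|\leq C_k\prod_{j=1}^kg_X(T_j)^{1/2},\qquad k\geq0.
\]
Their Weyl quantizations $a^w$ form a unital Fr\'echet $*$-algebra $\Psi(g)$. It embeds continuously into $\mathcal L(L^2)$, where $L^2=L^2(\R^n)$, and its elements preserve the Schwartz space $\mathcal S$ \cite[Sections 18.5, 18.6]{Hormander}.

For symplectic $g$, the class $S^+(1,g)$ is defined by requiring these estimates only for $k\geq1$. We denote by $|b|_l^+$ the maximum of the best constants $C_1,\dots,C_l$ for $b$. Note that
\[
|b(X)-b(Y)|\leq|b|_1^+\,d(X,Y).
\]
Thus $b\in S^+(1,g)$ is a symbol for the admissible weight $1+d(0,\cdot)$, and $b^w$ acts continuously on $\mathcal S$ and on $\mathcal S'$. Commutators $\ad b^wA=[b^w,A]$ are understood as maps $\mathcal S\to\mathcal S'$.

\section{Localized operators}
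In this section and the next one, $g$ is a symplectic H\"ormander metric. The estimates of this section are a form of the confinement estimates of \cite{BonyChemin}; see \cite{PP2} for related almost diagonalization results. We prove what we need.

For $X\in W$ choose a linear symplectic map $\chi_X$ with $|\chi_XT|_X=|T|$. Let $U_X$ be a product of a Weyl operator and a metaplectic operator such that
\[
U_X^*a^wU_X=\big(a(X+\chi_X\,\cdot)\big)^w.
\]
The vectors $U_X\varphi$, $\varphi\in\mathcal S$, replace the normalized reproducing kernels of the Fock space. Let $H=1+|x|^2-\Delta$, and let $\mathfrak S$ be the space of operators with Weyl symbol in $\mathcal S(W)$. The Schwartz topology on $\mathfrak S$ is given by the increasing norms $\|K\|_{(k)}=\|H^kKH^k\|$. Recall also that $p^wH^{-k}$ is bounded for every polynomial $p$ of degree at most $2k$.

\begin{lem}\label{lem:overlap}
For every $k\in\mathbb N$ there are $C_k,N_k$ such that
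\begin{align*}
\|H^{-k}U_X^*U_YH^{-k}\|&\leq C_k\,\delta(X,Y)^{-k/N},\\
\|H^kU_X^*U_YH^{-k}\|&\leq C_k\,\delta(X,Y)^{N_k}.
\end{align*}
\end{lem}
\begin{proof}
By the Hahn-Banach theorem there is a real affine function $F$ on $W$ with
\[
F(X)=0,\qquad F(Y)=\|X-Y\|_{X,Y},\qquad|dF(T)|\leq\min(|T|_X,|T|_Y).
\]
Then $U_X^*F^wU_X$ and $U_Y^*(F(Y)-F^w)U_Y$ are quantizations of linear forms of Euclidean norm at most one. Inserting
\[
F(Y)^k=\sum_j\binom kj(F^w)^j(F(Y)-F^w)^{k-j}
\]
between $U_X^*$ and $U_Y$ gives $F(Y)^k\|H^{-k}U_X^*U_YH^{-k}\|\leq C_k$. The norm in question is also at most one, so Lemma \ref{lem:basic}(2) gives the first estimate.

For the second, note that $U_Y^*U_XHU_X^*U_Y$ has the symbol $T\mapsto1+|Y-X+\chi_YT|_X^2$. This is a quadratic polynomial whose coefficients are bounded by a power of $\delta(X,Y)$.
\end{proof}

Fix a partition of unity as in \cite[Section 18.4]{Hormander}. It consists of points $X_\nu$, $\nu\in\Gamma$, a radius $r\in(0,1]$ such that the balls $B_\nu=\{Z:|Z-X_\nu|_{X_\nu}\leq r\}$ have bounded overlap, and functions $0\leq\phi_\nu\in C_c^\infty(B_\nu)$, bounded in $S(1,g)$, with $\sum\phi_\nu=1$. We abbreviate $U_\nu=U_{X_\nu}$ and $\delta_{\nu\mu}=\delta(X_\nu,X_\mu)$. Then $\phi_\nu^w=U_\nu K_\nu U_\nu^*$ with $(K_\nu)$ bounded in $\mathfrak S$.

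All $B_\nu$ have the same volume. Those with $\delta(X,X_\nu)\leq R$ lie in a $|\cdot|_X$-ball of radius $R^C$. Hence there is $m_0$ with
\begin{align}\label{eq:count}
\#\{\nu:\delta(X,X_\nu)\leq R\}\leq CR^{m_0-1},\qquad\sup_X\sum_\nu\delta(X,X_\nu)^{-m_0}<\infty.
\end{align}

\begin{prop}\label{prop:loc}
\begin{enumerate}[(1)]
\item For every $m$ there are $k,l,C$ such that, for all $a\in S(1,g)$,
\[
\|H^{-k}U_X^*(a-a(X))^wU_YH^{-k}\|\leq C|a|_l^+\,\delta(X,Y)^{-m}.
\]
Moreover, $\|H^{-k}U_X^*a^wU_YH^{-k}\|\leq C_a\,\delta(X,Y)^{-m}$.
\item For all $j,m$ there are $k,C$ such that, for $K\in\mathfrak S$, the symbol $a$ of $U_XKU_Y^*$ satisfies
\[
|\partial_{T_1}\cdots\partial_{T_j}a(Z)|\leq C\|K\|_{(k)}\,\delta(X,Y)^k\,\delta(X,Z)^{-m}\prod_i|T_i|_Z.
\]
\item If $\|K_{\nu\mu}\|_{(k)}\leq c_k\delta_{\nu\mu}^{-k}$ for all $k$, then $\sum_{\nu,\mu}U_\nu K_{\nu\mu}U_\mu^*$ converges weakly to an element of $\Psi(g)$. Each of its seminorms is bounded by a fixed multiple of one of the $c_k$.
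\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $((a-a(X))\phi_\nu)^w=U_\nu K_\nu'U_\nu^*$. By Lemma \ref{lem:basic}(3), we have $\|K_\nu'\|_{(k)}\leq C|a|_l^+\delta(X,X_\nu)^N$ with $l=l(k)$. By Lemma \ref{lem:overlap}, the left-hand side is at most
\[
C|a|_l^+\sum_\nu\delta(X,X_\nu)^{N-k/N}\delta(X_\nu,Y)^{-k/N}.
\]
For large $k$, Lemma \ref{lem:basic}(2) and \eqref{eq:count} give the first estimate. The second follows by adding the constant $a(X)$ and using Lemma \ref{lem:overlap} again.

(2) We have $U_XKU_Y^*=U_XK'U_X^*$ with $K'=KU_Y^*U_X$, and $\|K'\|_{(k)}\leq C_k\delta(X,Y)^{N_k}\|K\|_{(k)}$ by Lemma \ref{lem:overlap}. If $a'\in\mathcal S(W)$ is the symbol of $K'$, then $a(Z)=a'(\chi_X^{-1}(Z-X))$. This gives the estimate with $\prod|T_i|_X$ and an arbitrary negative power of $2+|Z-X|_X$. Now use Lemma \ref{lem:basic}(1) and (2).

(3) Sum the estimates from (2) with $m=m_0$, first over $\mu$ and then over $\nu$, using \eqref{eq:count}.
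\end{proof}

\section{On the smooth characterization}
We begin by saying what a characterization by derivations is. The definition is deliberately wide.
\begin{defn}
We call $\Psi(g)$ \emph{differentially definable} if there is a family $\mathcal D$ of closed linear maps from subspaces of $\mathcal L(L^2)$ to $\mathcal L(L^2)$ with two properties:
\begin{enumerate}[(1)]
\item $\Psi(g)$ is the common domain of all finite products of members of $\mathcal D$;
\item each $\partial\in\mathcal D$ satisfies Leibniz's rule on $\Psi(g)$.
\end{enumerate}
\end{defn}
This covers characterizations by iterated commutators with operators acting on $\mathcal S$ and $\mathcal S'$, as in \cite{Beals, Bony13}. It also covers characterizations by generators of automorphism groups, as in \cite{Cordes}.

\begin{thm}\label{thm:equiv}
For a symplectic H\"ormander metric $g$, the following are equivalent:
\begin{enumerate}[(1)]
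\item $g$ is geodesically temperate;
\item $\Psi(g)$ is the set of bounded operators all of whose iterated commutators with the operators $b^w$, $b\in S^+(1,g)$, are bounded;
\item $\Psi(g)$ is differentially definable;
\item $f(A)\in\Psi(g)$ for every self-adjoint $A\in\Psi(g)$ and every $f\in C_c^\infty(\R)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) is Bony's theorem, and (2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (4) is a standard argument. Since the members of $\mathcal D$ are closed, $\Psi(g)$ is complete for the seminorms $\|\partial_1\cdots\partial_kB\|$, $k\geq0$, $\partial_j\in\mathcal D$. By Leibniz's rule, $\partial_1\cdots\partial_k(B^m)$ is a sum of $m^k$ products, each with at most $k$ differentiated factors. So the exponential series for $e^{itA}$ converges in these seminorms, locally uniformly in $t$. Apply the same observation to the unitary $B=e^{itA/m}$ with $m=\lfloor|t|\rfloor+1$. This gives
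\[
\|\partial_1\cdots\partial_ke^{itA}\|\leq C(1+|t|)^k.
\]
Thus $f(A)=\frac1{2\pi}\int\widehat f(t)e^{itA}\,dt$ converges in $\Psi(g)$.

(4) $\Rightarrow$ (1). Suppose that $g$ is not geodesically temperate. By Lemma \ref{lem:basic}, $\delta(X_0,X_L)$ is not polynomially bounded in $L$ over all unit chains, although it is bounded for each fixed $L$. Hence there are unit chains $X_0^k,\dots,X_{L_k}^k$, $k\geq1$, with
\[
L_k\geq2+\sum_{l<k}(L_l+1),\qquad\delta_k:=\delta(X_0^k,X_{L_k}^k)\geq L_k^{k^2}.
\]
Order the pairs $(k,j)$ lexicographically. Each pair $(k,j)$ has at most $2L_k$ predecessors. So we can successively pick unit vectors $\varphi_j^k$ in the span of the first $2L_k+1$ eigenfunctions of $H$ such that all the vectors $e_j^k=U_{X_j^k}\varphi_j^k$ are mutually orthogonal. Then
\begin{align}\label{eq:herm}
\|H^m\varphi_j^k\|\leq(CL_k)^m,\qquad m\geq0.
\end{align}
With $e\otimes e'=\langle\,\cdot\,,e'\rangle e$, define
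\[
A_k=\frac12\sum_{j=1}^{L_k}\sqrt{j(L_k+1-j)}\,\big(e_j^k\otimes e_{j-1}^k+e_{j-1}^k\otimes e_j^k\big).
\]
This is the spin chain with perfect state transfer from \cite{CDEL}. Its matrix is that of $\frac12\sum_{i=1}^{L_k}\sigma_x^{(i)}$ on the symmetric tensors in $(\mathbb C^2)^{\otimes L_k}$, where $\sigma_x$ is the first Pauli matrix. Since $e^{i\pi\sigma_x/2}=i\sigma_x$, we get $e^{i\pi A_k}e_0^k=i^{L_k}e_{L_k}^k$.

Consecutive points of a unit chain have bounded $\delta$. By Proposition \ref{prop:loc}(2) and \eqref{eq:herm}, every seminorm $p$ of $\Psi(g)$ therefore satisfies $p(A_k)\leq C_pL_k^{N_p}$, with $C_p,N_p$ independent of $k$. Consequently
\[
A=\sum_kL_k^{-k}A_k
\]
is a self-adjoint element of $\Psi(g)$. The summands live on orthogonal subspaces, so
\begin{align}\label{eq:transfer}
|\langle e^{it_kA}e_0^k,e_{L_k}^k\rangle|=1,\qquad t_k=\pi L_k^k.
\end{align}

Let $I$ be a compact interval containing the spectrum of $A$ in its interior. Let $\kappa$ be the exponent of $H$ given by Proposition \ref{prop:loc}(1) for $m=1$. On the Fr\'echet space of smooth functions supported in $I$, consider the continuous functionals
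\[
f\mapsto\delta_kL_k^{-2\kappa}\langle f(A)e_0^k,e_{L_k}^k\rangle.
\]
If (4) holds, they are pointwise bounded, by Proposition \ref{prop:loc}(1) and \eqref{eq:herm}. By the Banach-Steinhaus theorem they are all bounded by $C\|f\|_{C^q}$ for one pair $C,q$. Take $f(\lambda)=e^{it_k\lambda}\eta(\lambda)$, where $\eta$ is a fixed cut-off equal to one on the spectrum of $A$. Then \eqref{eq:transfer} gives
\[
L_k^{k^2}\leq\delta_k\leq CL_k^{2\kappa+kq},
\]
which is false for large $k$.
\end{proof}

\section{On geodesic temperance}
\subsection{One degree of freedom}
\begin{thm}\label{thm:one}
Every H\"ormander metric on $\R^2$ is geodesically temperate.
\end{thm}
\begin{proof}
Let $X_0,\dots,X_L$ be a unit chain. Among all pairs $i,j$, choose one for which $\kappa=\sup_{T\neq0}|T|_{X_i}/|T|_{X_j}$ is largest. The forms $g_X^\#$ have determinant one, so in suitable coordinates
\[
|T|_{X_j}^2=T_1^2+T_2^2,\qquad|T|_{X_i}^2=\kappa^2T_1^2+\kappa^{-2}T_2^2.
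\]
By maximality, each step $T$ of the chain satisfies $|T|_{X_i}\leq\kappa$ and $|T|_{X_j}\leq\kappa$. Hence $|T_1|\leq1$ and $|T_2|\leq\kappa$, so
\[
\|T\|_{X_i,X_j}\leq|(T_1,0)|_{X_j}+|(0,T_2)|_{X_i}\leq2.
\]
Summing over the steps between $X_i$ and $X_j$ gives $\|X_i-X_j\|_{X_i,X_j}\leq2L$. By Lemma \ref{lem:basic}(2) and (1), $\kappa\leq(2+2L)^{N^2}$. Therefore $|X_L-X_0|_{X_0}\leq L\kappa$ is polynomially bounded in $L$. Lemma \ref{lem:basic}(1) and (3) now give \eqref{eq:gt}.
\end{proof}

\subsection{The counterexample}
\begin{thm}\label{thm:example}
Let $n\geq2$ and $0<\beta<1$. There are a symplectic H\"ormander metric $g$ on $\R^{2n}$, a constant $c>0$ and points $Y_k$ with $d(0,Y_k)\to\infty$ such that
\[
\sup_{T\neq0}\frac{g_0(T)}{g_{Y_k}(T)}\geq\exp\big(c\,d(0,Y_k)^\beta\big).
\]
In particular, $g$ is not geodesically temperate.
\end{thm}
The proof of Theorem \ref{thm:one} worked because the balls at two points of a chain control all of its steps. We first construct a curve in $\R^3$, with a box attached to each point, on which this fails for every long arc. Afterwards we extend the boxes to all of $\R^3$.

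Let $\theta_1,\theta_2,\theta_3:\R\to[0,1]$ be $1$-periodic Lipschitz functions with disjoint supports, each vanishing at $0$ and attaining the value $1$. Put
\[
\psi_1=\theta_1,\qquad\psi_2=\theta_2-\theta_3,\qquad\psi_3=-\psi_2.
\]
Then $|\psi_j|\leq1$, each $\psi_j$ attains the value $1$, and at each point at most one of them is positive. For a large number $\Lambda$, define
\[
s_j(t)=\sum_{m\geq1}\Lambda^{m\beta}\psi_j(t/\Lambda^m),\qquad\gamma_j(t)=\int_0^te^{s_j(\tau)}\,d\tau,\qquad j=1,2,3.
\]
Note that $s_3=-s_2$ and $s_j(0)=0$. We also set
\[
D(t,t')=\max\Big(2,\ \max_j\frac{|\gamma_j(t)-\gamma_j(t')|}{e^{s_j(t)}+e^{s_j(t')}}\Big).
\]
\begin{lem}\label{lem:curve}
If $\Lambda$ is large enough, the following hold.
\begin{enumerate}[(1)]
\item $|s_j(t)-s_j(t')|\leq C\min(|t-t'|,|t-t'|^\beta)$.
\item If $t'-t\geq\Lambda$, there are $j$ and $\tau\in[t,t']$ with
\[
s_j(\tau)\geq\max(s_j(t),s_j(t'))+c(t'-t)^\beta.
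\]
\item $\log D(t,t')\geq c|t-t'|^\beta$. In particular, there is $P\geq1$ with
\[
e^{|s_j(t)-s_j(t')|}\leq D(t,t')^P\quad\text{for all }j,t,t'.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kappa$ be a Lipschitz constant for the $\psi_j$. The $m$-th term of $s_j(t)-s_j(t')$ is at most $\Lambda^{m\beta}\min(2,\kappa|t-t'|\Lambda^{-m})$ in modulus. This proves convergence and (1).

For (2), choose $m\geq1$ with $\Lambda^m\leq t'-t<\Lambda^{m+1}$. There is $j$ such that $\psi_j\leq0$ at both $t/\Lambda^m$ and $t'/\Lambda^m$. Let $t^*\in\{t,t'\}$ be a point where $s_j$ takes the larger value. Pick $\tau\in[t,t']$ with $|\tau-t^*|\leq\Lambda^m$ and $\psi_j(\tau/\Lambda^m)=1$. Estimating the terms below and above level $m$ separately, we obtain for large $\Lambda$
\[
s_j(\tau)-s_j(t^*)\geq\Lambda^{m\beta}\Big(1-\frac2{\Lambda^\beta-1}-\frac\kappa{\Lambda^{1-\beta}-1}\Big)\geq\frac12\Lambda^{m\beta}.
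\]

In the situation of (2), the Lipschitz bound gives $\gamma_j(t')-\gamma_j(t)\geq ce^{s_j(\tau)}$. Together with $D\geq2$, this proves the first claim in (3). The second follows from (1).
\end{proof}

\begin{prop}\label{prop:ext}
There are Borel functions $u,v:\R^3\to(0,\infty)$ and $C>0$ with the following properties.
\begin{enumerate}[(1)]
\item The quotients $v(\gamma(t))/e^{s_1(t)}$ and $u(\gamma(t))/e^{s_2(t)}$ are bounded above and below.
\item If $Q\geq2$ and
\begin{align}\label{eq:box}
|z_1-z_1'|\leq Qv(z),\qquad|z_2-z_2'|\leq Qu(z),\qquad|z_3-z_3'|\leq Q/u(z),
\end{align}
then $(u(z')/u(z))^{\pm1}\leq Q^C$ and $(v(z')/v(z))^{\pm1}\leq Q^C$.
\end{enumerate}
\end{prop}
\begin{proof}
Both functions are defined by variants of McShane's extension formula \cite{McShane}. Let $M=2P+1$ and
\begin{align*}
y_j(t,z)&=e^{-s_j(t)}|z_j-\gamma_j(t)|,\\
r_t(z)&=\max(2,y_1,y_2,y_3),\\
\rho_t(z)&=\max(2,y_1,y_2,y_3^{1/(M+1)}).
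\end{align*}
Then $\rho_t\leq r_t\leq\rho_t^{M+1}$. The triangle inequality gives $D(t,t')\leq\max(r_t(z),r_{t'}(z))$, and hence
\begin{align}\label{eq:two}
e^{|s_j(t)-s_j(t')|}\leq\max(r_t(z),r_{t'}(z))^P.
\end{align}
It also shows that $r_t(z)\to\infty$ as $|t|\to\infty$. Let $r(z)=\min_tr_t(z)$.

\emph{Step 1: an inequality.} Suppose that $E=e^{s_2(t)-s_2(t')}\geq1$, $R\geq2$ and
\begin{align}\label{eq:hyp}
y_1(t',z)\leq R,\qquad|z_2-\gamma_2(t')|\leq Re^{s_2(t)},\qquad y_3(t',z)\leq R.
\end{align}
Write $\rho=\rho_t(z)$. Since $e^{s_3(t)}=e^{s_3(t')}/E$, the triangle inequality gives
\[
D(t,t')\leq R+\max(\rho,\rho^{M+1}/E)\leq R\max(\rho,\rho^{M+1}/E).
\]
By Lemma \ref{lem:curve}(3), either $E\leq(R\rho)^P$ or $E^{P+1}\leq R^P\rho^{2P(P+1)}$. In both cases $E\leq R^P\rho^{M-1}$, that is,
\begin{align}\label{eq:star}
e^{s_2(t)}\rho_t(z)^{-M}\leq e^{s_2(t')}R^P\rho_t(z)^{-1}.
\end{align}
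If $E<1$, then \eqref{eq:star} is trivial. In particular, it always holds with $R=r_{t'}(z)$.

\emph{Step 2: the function $u$.} Set
\[
u(z)=\max_t\,e^{s_2(t)}\rho_t(z)^{-M}.
\]
The maximum is attained by \eqref{eq:star}; we call a maximizer \emph{active at $z$}. For active $t$, compare \eqref{eq:star} with $u(z)\geq e^{s_2(t')}r_{t'}(z)^{-M}$. This gives $\rho_t(z)\leq r_{t'}(z)^{M+P}$ for all $t'$. Hence
\begin{align}\label{eq:active}
r_t(z)\leq r(z)^{(M+1)(M+P)}\quad\text{if $t$ is active at $z$.}
\end{align}
Next, define
\[
R_t(z)=\max\Big(2,\ y_1(t,z),\ \frac{|z_2-\gamma_2(t)|}{\max(e^{s_2(t)},u(z))},\ \frac{|z_3-\gamma_3(t)|}{\max(e^{s_3(t)},1/u(z))}\Big).
\]
We claim that, for every $t'$,
\begin{align}\label{eq:u}
\big(u(z)e^{-s_2(t')}\big)^{\pm1}\leq R_{t'}(z)^M,\qquad R_{t'}(z)\leq r_{t'}(z)\leq R_{t'}(z)^{M+1}.
\end{align}
The second statement follows from the first. To prove the first, let $R=R_{t'}(z)$.

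If $u(z)\geq e^{s_2(t')}$, take $t$ active at $z$. Then $e^{s_2(t)}\geq u(z)$, so $E\geq1$ and \eqref{eq:hyp} holds. By \eqref{eq:star}, $u(z)\leq e^{s_2(t')}R^P$.

Otherwise, $F=e^{s_2(t')}/u(z)>1$, and at $(t',z)$ we have $y_1,y_2\leq R$ and $y_3\leq FR$. Thus
\[
F\leq\rho_{t'}(z)^M\leq\max\big(R^M,(FR)^{M/(M+1)}\big),
\]
which gives $F\leq R^M$. This proves \eqref{eq:u}.

\emph{Step 3: the function $v$.} Let $K'=P(M+1)^2(M+P)$ and $K=(M+1)(P+K')$, and set
\[
v(z)=\max_t\,e^{s_1(t)}R_t(z)^{-K}.
\]
Choose $t_0$ with $r_{t_0}(z)=r(z)$. By \eqref{eq:two} and \eqref{eq:u},
\[
e^{s_1(t)}R_t(z)^{-K}\leq e^{s_1(t_0)}r_t(z)^{-K'}.
\]
So the maximum is attained, and
\begin{align}\label{eq:v}
v(z)\leq e^{s_1(t_0)}r(z)^{-K'}.
\end{align}
Both $u$ and $v$ are Borel, as they are suprema over rational $t$. For $z=\gamma(t)$ we have $r_t(z)=R_t(z)=2$ and may take $t_0=t$. Hence (1) follows from \eqref{eq:u}, \eqref{eq:v} and the definition of $v$.

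\emph{Step 4: the variation of $u$.} Assume \eqref{eq:box}, and let $r=r(z)$ and $t_0$ be as in Step 3. By \eqref{eq:u} and \eqref{eq:v},
\[
r(z')\leq r_{t_0}(z')\leq r+Qr^M\leq(Qr)^{M+1}.
\]
Let $t$ be active at $z$ or at $z'$. Applying \eqref{eq:active} and \eqref{eq:two} at that point gives $e^{s_1(t_0)-s_1(t)}\leq(Qr)^{K'}$. Then \eqref{eq:v} yields
\begin{align}\label{eq:z1}
|z_1-z_1'|\leq Q^{K'+1}e^{s_1(t)}.
\end{align}
Label the points as $\{z,z'\}=\{p,p'\}$ so that $F=u(p)/u(p')\geq1$. Let $t$ be active at $p$ and $\rho=\rho_t(p)$, so that $u(p)=e^{s_2(t)}\rho^{-M}$. By \eqref{eq:box},
\begin{align*}
|z_2-z_2'|&\leq Qu(p)\leq Qe^{s_2(t)},\\
|z_3-z_3'|&\leq Q/u(p')=QF\rho^Me^{s_3(t)}.
\end{align*}
Together with \eqref{eq:z1}, this shows that at $(t,p')$ we have $y_1,y_2\leq Q^{K'+1}\rho$ and $y_3\leq QF\rho^{M+1}$. Since $u(p')\geq e^{s_2(t)}\rho_t(p')^{-M}$, we obtain
\[
F\leq(\rho_t(p')/\rho)^M\leq\max\big(Q^{M(K'+1)},(QF)^{M/(M+1)}\big).
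\]
Therefore $F\leq Q^{M(K'+1)}$.

\emph{Step 5: the variation of $v$.} Let $t$ be a maximizer in the definition of $v(z)$, so that $v(z)\leq e^{s_1(t)}$. When passing from $z$ to $z'$, the denominators in $R_t$ change by a factor of at most $F$. So \eqref{eq:box} gives
\[
R_t(z')\leq F(R_t(z)+Q)\leq FQR_t(z).
\]
Hence $v(z')\geq(FQ)^{-K}v(z)$. In particular, \eqref{eq:box} holds with $z,z'$ interchanged and $Q$ replaced by $Q(FQ)^K$, which is at most a fixed power of $Q$. Applying the lower bound just proved to this situation gives $v(z)\geq Q^{-C}v(z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Regard $u,v$ as functions of $z=(x_1,x_2,\xi_2)$ and set
\[
g=\frac{dx_1^2}{v^2}+v^2d\xi_1^2+\frac{dx_2^2}{u^2}+u^2d\xi_2^2+\sum_{j=3}^n(dx_j^2+d\xi_j^2).
\]
Then $g=g^\sigma$. Proposition \ref{prop:ext}(2) with $Q=2+|X-Y|_X$ gives
\[
(g_X(T)/g_Y(T))^{\pm1}\leq(2+|X-Y|_X)^{2C}.
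\]
This implies both \eqref{eq:slow} and \eqref{eq:temp}, so $g$ is a symplectic H\"ormander metric.

Let $X(t)$ be the point with $(x_1,x_2,\xi_2)=\gamma(t)$ and all other coordinates zero. Then $X(0)=0$. By Proposition \ref{prop:ext}(1) this curve has bounded speed, so $d(0,X(t))\leq C|t|$. For every integer $k\geq\Lambda$, Lemma \ref{lem:curve}(2) yields $\tau_k\in[0,k]$ and $j$ with $s_j(\tau_k)\geq ck^\beta$. Put $Y_k=X(\tau_k)$. Then $d(0,Y_k)\leq Ck$, while in the coordinate direction $T$ of $z_j$ we have
\[
g_0(T)/g_{Y_k}(T)\geq c\exp(ck^\beta).
\]
By Lemma \ref{lem:basic}, this forces $d(0,Y_k)\to\infty$. The theorem follows after discarding finitely many $k$ and decreasing $c$.
\end{proof}

Combining this with Theorem \ref{thm:equiv}, we obtain:
\begin{cor}
For every $n\geq2$ there is a H\"ormander metric $g$ on $\R^{2n}$ such that $\Psi(g)$ is not differentially definable, and such that $f(a^w)\notin\Psi(g)$ for some real $a\in S(1,g)$ and some $f\in C_c^\infty(\R)$.
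\end{cor}

\subsection{The maximal growth}
The following result shows that the type of growth in Theorem \ref{thm:example} cannot be exceeded.
\begin{thm}\label{thm:growth}
For every H\"ormander metric there are $\beta\in(0,1)$ and $C>0$ such that
\[
\delta(X,Y)\leq\exp\big(C(1+d(X,Y))^\beta\big).
\]
The same bound, with a larger $C$, holds for $g_X(T)/g_Y(T)$.
\end{thm}
We borrow from Karlsson and Margulis \cite{KM} the idea that, in nonpositive curvature, a path with maximal linear drift stays close to a geodesic.

Equip the positive definite forms on $W$ with the distance $\dist(q,q')=(\sum_i\log^2\kappa_i)^{1/2}$, where $q=\sum y_i^2$ and $q'=\sum\kappa_iy_i^2$ in suitable coordinates. This is a CAT(0) space \cite[Chapter II.10]{BH}, and the geodesic from $q$ to $q'$ is $q_\theta=\sum\kappa_i^\theta y_i^2$. Thus, for every form $p$ and $\theta\in[0,1]$,
\begin{align}\label{eq:cat}
\dist(p,q_\theta)^2\leq(1-\theta)\dist(p,q)^2+\theta\dist(p,q')^2-\theta(1-\theta)\dist(q,q')^2.
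\end{align}
If $q=g_X^\#$ and $q'=g_Y^\#$, we may split $T$ according to whether $\kappa_i\geq1$ or $\kappa_i<1$. This gives
\begin{align}\label{eq:hull}
\|T\|_{X,Y}\leq\sqrt2\,q_\theta(T)^{1/2}\leq\sqrt2\,e^{\dist(p,q_\theta)/2}\,p(T)^{1/2}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For a chain $X_0,\dots,X_m$, let $h=\max_j\log\delta(X_j,X_{j+1})\geq\log2$. Define
\[
\tau(m)=\sup\frac{\dist(g^\#_{X_0},g^\#_{X_m})}h,\qquad\omega(m)=\sup\frac{\log\delta(X_0,X_m)}h,
\]
where both suprema run over all chains with $m$ steps, and put $\tau(0)=0$. Both sequences are finite by Lemma \ref{lem:basic}, and nondecreasing since points may be repeated. Moreover, $\tau$ is subadditive and $\omega$ is submultiplicative. Let $\lambda=\lim\tau(m)/m=\inf\tau(m)/m$. We claim that $\lambda=0$.

Suppose that $\lambda>0$, and let $0<\varepsilon<\lambda/2$. For large $m$ we have $\tau(j)\leq\lambda j+\varepsilon m$ for all $0\leq j\leq m$. Choose a chain for which $q=g^\#_{X_0}$ and $q'=g^\#_{X_m}$ satisfy $\dist(q,q')\geq(\lambda-\varepsilon)mh$. With $\theta=j/m$, \eqref{eq:cat} gives
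\begin{align*}
\frac{\dist(g^\#_{X_j},q_\theta)^2}{(mh)^2}&\leq(1-\theta)(\lambda\theta+\varepsilon)^2+\theta(\lambda(1-\theta)+\varepsilon)^2-\theta(1-\theta)(\lambda-\varepsilon)^2\\
&\leq6\lambda\varepsilon\theta(1-\theta)+\varepsilon^2\leq2\lambda\varepsilon.
\end{align*}
Apply \eqref{eq:hull} to each step $X_{j+1}-X_j$, with $p=g^\#_{X_j}$, and sum:
\[
\|X_m-X_0\|_{X_0,X_m}\leq\sqrt2\,m\exp\big(h+\sqrt{\lambda\varepsilon}\,mh\big).
\]
By Lemma \ref{lem:basic}(1) and (2), it follows that
\[
(\lambda-\varepsilon)mh\leq\dist(q,q')\leq C\big(\log(4m)+h+\sqrt{\lambda\varepsilon}\,mh\big),
\]
where $C$ depends only on $g$. Dividing by $mh$ and letting $m\to\infty$ gives $\lambda-\varepsilon\leq C\sqrt{\lambda\varepsilon}$. This is false for small $\varepsilon$, so $\lambda=0$.

For every chain, $|X_m-X_0|_{X_0}$ and $|X_m-X_0|_{X_m}$ are at most $m\exp(h+\tau(m)h/2)$. Hence
\[
\omega(m)\leq C(1+\log m+\tau(m))=o(m).
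\]
Fix $m\geq2$ and $\beta\in(0,1)$ with $\omega(m)\leq m^\beta$. Submultiplicativity and monotonicity give $\omega(L)\leq CL^\beta$ for all $L$. On unit chains $h$ is bounded by a constant, so Lemma \ref{lem:basic}(3) and (1) finish the proof.
\end{proof}

\section{The Correspondence Theorem}
Let $g$ be symplectic again. For real $b\in S(1,g)$ and $A\in\mathcal L(L^2)$, set
\[
\alpha_b(A)=e^{ib^w}Ae^{-ib^w}.
\]
In analogy with \cite{Fulsche}, let $\mathcal C_1(g)$ be the set of all $A$ such that $\|\alpha_b(A)-A\|\to0$ whenever $|b|_l^+\to0$ for every $l$. Since each $\alpha_b$ is an isometry, $\mathcal C_1(g)$ is norm closed.
\begin{thm}\label{thm:corr}
For every symplectic H\"ormander metric, $\mathcal C_1(g)=\overline{\Psi(g)}$, the closure being taken in operator norm.
\end{thm}
We use the following result on Yu's property A.
\begin{thm}[\cite{SZ}]\label{thm:sz}
Let $\Gamma$ be a discrete metric space of bounded geometry with property A, let $\mathcal H$ be a Hilbert space, and let $M\in\mathcal L(\ell^2(\Gamma;\mathcal H))$. Suppose that
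\[
\sup\{\|1_SM1_{S'}\|:\dist(S,S')\geq R\}\to0\quad\text{as }R\to\infty.
\]
Then $M$ is a norm limit of bounded operators of finite propagation.
\end{thm}
We give the index set $\Gamma$ from Section 3 the metric $d_\Gamma(\nu,\mu)=1+d(X_\nu,X_\mu)$ for $\nu\neq\mu$. By \eqref{eq:count} and Theorem \ref{thm:growth}, balls of radius $R\geq1$ have at most $\exp(CR^\beta)$ points. Such growth is well known to imply property A. Indeed, for $\varepsilon>0$ the probability measures $p_\nu$ proportional to $e^{-\varepsilon d_\Gamma(\nu,\cdot)}$ have uniformly small tails, and they satisfy $\|p_\nu-p_\mu\|_1\leq e^{2\varepsilon d_\Gamma(\nu,\mu)}-1$.

\begin{lem}\label{lem:J}
Let $J\varphi=(\phi_\nu^w\varphi)_{\nu\in\Gamma}$, and let $\Phi_b$ be multiplication by $(b(X_\nu))_\nu$ on $\ell^2(\Gamma;L^2)$.
\begin{enumerate}[(1)]
\item $J:L^2\to\ell^2(\Gamma;L^2)$ is bounded, and $G=J^*J\in\Psi(g)$ is invertible in $\mathcal L(L^2)$.
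\item There are $C,l$ such that, for all real $b\in S(1,g)$ and all $A\in\mathcal L(L^2)$,
\[
\big\|J[b^w,A]J^*-[\Phi_b,JAJ^*]\big\|\leq C|b|_l^+\|A\|.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\phi_\nu^w\phi_\mu^w=U_\nu K_{\nu\mu}U_\mu^*$ with $K_{\nu\mu}=K_\nu U_\nu^*U_\mu K_\mu$. By Lemma \ref{lem:overlap}, $\|K_{\nu\mu}\|_{(k)}\leq C_{k,m}\delta_{\nu\mu}^{-m}$ for all $k,m$. Proposition \ref{prop:loc}(3) shows that $G=\sum(\phi_\nu^w)^2\in\Psi(g)$, so $J$ is bounded. It also shows that $\sum_{\delta_{\nu\mu}>R}\phi_\nu^w\phi_\mu^w$ has norm $O(1/R)$.

For $\varphi\in\mathcal S$, the series $\varphi=\sum\phi_\nu^w\varphi$ converges absolutely in $L^2$, by Lemma \ref{lem:overlap}. Hence, for large $R$,
\[
\|\varphi\|^2\leq\sum_{\delta_{\nu\mu}\leq R}|\langle\phi_\nu^w\varphi,\phi_\mu^w\varphi\rangle|+\tfrac12\|\varphi\|^2\leq C_R\|J\varphi\|^2+\tfrac12\|\varphi\|^2.
\]
So $G$ is invertible.

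(2) Let $E=Jb^w-\Phi_bJ$. The matrix entries of $EJ^*$ are $\phi_\nu^w(b-b(X_\nu))^w\phi_\mu^w$. By Proposition \ref{prop:loc}(1), they have norm at most $C|b|_l^+\delta_{\nu\mu}^{-m_0}$. The Schur test and $E=(EJ^*)JG^{-1}$ give $\|E\|\leq C|b|_l^+$. The operator to be estimated equals $EAJ^*-JAE^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $A\in\Psi(g)$ and $M=JAJ^*$. By Proposition \ref{prop:loc}(1), the entries of $M$ are $O(\delta_{\nu\mu}^{-m})$ for every $m$. Since $|b(X_\nu)-b(X_\mu)|\leq|b|_1^+\delta_{\nu\mu}^N$, the Schur test gives $\|[\Phi_b,M]\|\leq C|b|_1^+$. As $J$ is bounded below, Lemma \ref{lem:J} yields
\[
\|\alpha_b(A)-A\|\leq\|[b^w,A]\|\leq C|b|_l^+.
\]
Thus $\overline{\Psi(g)}\subset\mathcal C_1(g)$.

Conversely, let $A\in\mathcal C_1(g)$ and $M=JAJ^*$. Given $S,S'\subset\Gamma$ at distance at least $R$, choose a $1/R$-Lipschitz function $f:\Gamma\to[0,1]$ which equals $1$ on $S$ and $0$ on $S'$. Set $b=\sum f(\nu)\phi_\nu$. These symbols form a bounded subset of $S(1,g)$, so there is a fixed $t>0$ with $\|tb^w\|\leq1/2$ for all of them.

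On $B_\mu$ we have $b-f(\mu)=\sum(f(\nu)-f(\mu))\phi_\nu$, and only boundedly many $\nu$, at bounded distance from $\mu$, contribute. Therefore $|b|_l^+\leq C_l/R$ for all $l$, and $\|\Phi_b-f\|\leq C/R$.

The unitary $V=e^{itb^w}$ satisfies $\|V-1\|\leq1/2$. The power series of the logarithm then shows that
\[
t\|[b^w,A]\|\leq2\|[V,A]\|=2\|\alpha_{tb}(A)-A\|.
\]
By Lemma \ref{lem:J}(2),
\[
\|1_SM1_{S'}\|\leq\|[f,M]\|\leq C\|\alpha_{tb}(A)-A\|+C\|A\|/R.
\]
This tends to $0$ as $R\to\infty$, uniformly in $S,S'$.

By Theorem \ref{thm:sz}, $M$ is a norm limit of operators $M'$ of finite propagation. For each of these,
\[
J^*M'J=\sum_{\nu,\mu}U_\nu\big(K_\nu U_\nu^*M'_{\nu\mu}U_\mu K_\mu\big)U_\mu^*.
\]
The operators in brackets are bounded in $\mathfrak S$ and vanish when $\delta_{\nu\mu}$ is large. So $J^*M'J\in\Psi(g)$ by Proposition \ref{prop:loc}(3), and hence $GAG=J^*MJ\in\overline{\Psi(g)}$. The unital $C^*$-algebra $\overline{\Psi(g)}$ contains $G^{-1}$, so it contains $A$.
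\end{proof}

\section{Discussion}
For the Euclidean metric, smooth orbits describe the calculus and continuous orbits describe its closure, which the Bargmann transform identifies with the Toeplitz algebra. Our results show that these two facts behave differently for a variable symplectic metric. The second always persists. The first persists exactly under geodesic temperance, and this is a real restriction as soon as $n\geq2$.

Theorems \ref{thm:one} and \ref{thm:growth} hold for all H\"ormander metrics. In particular, the hypothesis of geodesic temperance can be dropped when $n=1$ from results such as those in \cite{Bony13, PP1}. On the other hand, we have proved Theorems \ref{thm:equiv} and \ref{thm:corr} only for symplectic metrics. For a general metric, the rank one operators built from coherent states are not bounded in $\Psi(g)$, so the transport argument of Section 4 does not apply as it stands. We do not know whether geodesic temperance is necessary for the smooth functional calculus in that generality.

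Finally, the proof of Theorem \ref{thm:growth} does not give an explicit exponent. It would be interesting to determine the best $\beta$ in terms of $n$ and the constant $N_0$ in \eqref{eq:temp}.

\end{document}
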